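\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{csquotes}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\sdp}{\texttt{sdp}}
\newcommand{\gauss}{\texttt{gauss}}
\newcommand{\mixed}{\texttt{mixed}}
\newcommand{\corr}{\texttt{corr}}
\newcommand{\pen}{\texttt{pen}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\asim}{\alpha_{\mathrm{sim}}}
\newcommand{\adis}{\alpha_{\mathrm{dis}}}
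\newcommand{\abar}{\bar\alpha_{\mathrm{dis}}}

\title{Optimal SDP Rounding for Hierarchical Clustering\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charikar, Chatziafratis and Niazadeh showed that semidefinite programming beats average-linkage on the two standard maximization objectives for Hierarchical Clustering (HC). Later work raised the ratios to $0.585$ for similarities and $0.74$ for dissimilarities by rounding SDP solutions with small global correlation. We characterize how far this method can go. For each objective we define a constant $\alpha$ by an extremal problem in Gaussian space, and give a near-linear time algorithm with ratio $\alpha-\eps$. No rounding of the relaxation does better, however small the correlation. Both constants are computable and exceed the ratios above. For dissimilarities we also prove Unique Games hardness beyond a second Gaussian constant, whose definition differs from that of $\alpha$ only by allowing shared randomness. Whether the two coincide is left open.
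\end{abstract}

\section{Introduction}
Hierarchical Clustering (HC) arranges $n$ datapoints as the leaves of a rooted binary tree $T$. Following \citet{das}, such a tree is judged by the sizes of the clusters in which pairs of points part ways. Let $T_{ij}$ be the set of leaves below the lowest common ancestor of $i$ and $j$. For nonnegative similarities $w_{ij}$, \citet{mw} proposed to maximize
\begin{equation}
\sum_{(i,j)\in E}w_{ij}\,(n-|T_{ij}|).\tag{\texttt{similarity-HC}}
\end{equation}
For nonnegative dissimilarities, \citet{ckmm} proposed to maximize
\begin{equation}
\sum_{(i,j)\in E}w_{ij}\,|T_{ij}|.\tag{\texttt{dissimilarity-HC}}
\end{equation}

Average-linkage has ratios $\frac13$ and $\frac23$, as does a random tree. \citet{ccn} proved that these bounds are tight and that a semidefinite program (SDP) improves slightly on both. For similarities the ratio then rose to $0.4246$ \citep{ahm} and $0.585$ \citep{aav}. For dissimilarities it rose to $0.74$ \citep{nya}.

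These later algorithms obtain the top split from a bisection problem and build the rest of the tree by simple rules. The bisection is found with the method of \citet{rt} and \citet{abg}: use many levels of an SDP hierarchy to make a typical pair of vertices nearly uncorrelated, and then round with Gaussians. This leaves two questions. What is the best ratio that decorrelated SDP solutions can give, if every level of the tree is rounded in the best possible way? And does it require the running time $n^{\mathrm{poly}(1/\eps)}$ of the hierarchy?

\paragraph{Our Contributions.} We answer both questions, for both objectives.
\begin{displayquote}
\emph{There are computable constants $\asim$ and $\adis$ with the following properties. For every $\eps>0$, a randomized near-linear time algorithm has approximation ratio $\alpha-\eps$. There are graphs with arbitrarily decorrelated SDP solutions in which no tree achieves $\alpha+\eps$ times the SDP value.}
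\end{displayquote}
These are Theorems~\ref{thm:gap} and~\ref{thm:main} and Proposition~\ref{prop:comp}. The algorithm uses no hierarchy. It refines a partition of the points a constant number of times, and then finds the best tree on the classes by exhaustive search. Each refinement either reveals more about the optimal tree or produces an SDP solution almost orthogonal to the earlier ones. The average of many such solutions is decorrelated, and this certifies that the classes carry a good tree.

To analyze the algorithm it is therefore enough to exhibit good trees in Gaussian space. Two short constructions already pass the known ratios (Section~\ref{sec:explicit}).
\begin{displayquote}
\emph{$\asim\ge\frac35$ and $\adis\ge\frac34$.}
\end{displayquote}
Finally, Section~\ref{sec:hard} compares the algorithm with arbitrary efficient algorithms.
\begin{displayquote}
\emph{Under the Unique Games Conjecture, dissimilarity-HC is NP-hard to approximate beyond a constant $\abar$, obtained from the definition of $\adis$ by letting the two ends of an edge share randomness.}
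\end{displayquote}

These results fall short of identifying the polynomial-time approximation thresholds. The optimality we prove is with respect to the relaxation of Section~\ref{sec:basics}, and stronger relaxations might do better. We do not know whether $\adis=\abar$, and we have not evaluated the constants numerically. The dependence of the running time on $\eps$ is of tower type.

\paragraph{Further Related Work.} For constraint satisfaction problems (CSPs) without global constraints, \citet{rag} showed that the basic SDP is optimal under the Unique Games Conjecture. \citet{rs} gave a rounding that attains its integrality gap, and \citet{ste} made it run in near-linear time. Our result is the analogue of the last two for HC, and it uses them as a subroutine. They do not apply directly, because the payoff of an edge depends on cluster sizes, which are global quantities.

\citet{rt} turned decorrelated solutions into dictatorship tests. Matching hardness results under global constraints are not known in general; see \citet{gl}. \citet{bhpz} recently built a gap instance against decorrelated solutions for Max-Bisection. Our tight instances are of the same kind and go back to \citet{fs}. Constant-size sketches of trees are due to \citet{vai}, and the energy argument in our refinement is that of \citet{fk}. Previous hardness results are APX-hardness of similarity-HC under the Small Set Expansion Hypothesis \citep{ahm} and a Unique Games bound of $0.9967$ for dissimilarity-HC \citep{cgl}.

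\section{Notations and Basics}\label{sec:basics}

\paragraph{Notations.} Throughout, $1/\eps$ is a large integer and $Q=4/\eps^2$. We write $\Delta_q$ for the distributions on $[q]$. An \emph{instance} $G$ consists of a vertex set $V$, a distribution $\nu$ on $V$ (the masses) and a distribution $w$ on pairs (the edges). It is \emph{ordinary} if $\nu$ is uniform and there are no loops. It is \emph{fine} if every mass is at most $\eps$ and the loops have total weight at most $\eps$. Let $\omega$ be the average of $\nu$ and the law of a random endpoint of a random edge. For a partition $\Pc$ of $V$, the instance $G/\Pc$ is obtained by contracting each class.

\paragraph{Shapes and labelings.} A \emph{shape} is a rooted binary tree $H$ with leaf set $[q]$. Define $H_{ab}$ like $T_{ij}$, with $H_{aa}=\{a\}$. Put
\[
\psi(a,b,c)=\begin{cases}\one\{c\notin H_{ab}\}&\text{for similarity-HC,}\\ \one\{a\ne b,\ c\in H_{ab}\}&\text{for dissimilarity-HC,}\end{cases}
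\qquad \phi_p(a,b)=\sum_c p_c\,\psi(a,b,c),
\]
where $p\in\Delta_q$ is a vector of \emph{loads}. Changing $p$ changes $\phi_p$ by at most the total variation distance. The value of a labeling $\ell:V\to[q]$ is $\E_{(i,j)\sim w,\,k\sim\nu}\,\psi(\ell_i,\ell_j,\ell_k)$, and $\OPT(G)$ is the best value over all shapes and labelings.

Splitting a leaf into a subtree never lowers the value. So for an ordinary instance $\OPT(G)$ is the usual optimum, normalized by $n\sum w_{ij}$. Also $\OPT(G/\Pc)\le\OPT(G)$. All statements before Section~\ref{sec:explicit} hold for either objective.

\begin{lemma}\label{lem:coarse}
For every shape $H$ and loads $p$ there is a random shape $H'$ with $Q$ leaves, and a random map $c$ from the leaves of $H$ to those of $H'$, such that $\E\,\phi'_{p'}(c(a),c(b))\ge\phi_p(a,b)-3\eps$ for all $a,b$. Here $p'$ is the image of $p$ and $\phi'$ refers to $H'$.
\end{lemma}
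The proofs in this section are deferred to Appendix~\ref{app:basics}.

\paragraph{The relaxation.} A \emph{solution} $v$ consists of a shape, a unit vector $\vv_0$, and vectors $\vv_{i,a}$ satisfying
\begin{equation}\tag{Label-SDP}\label{eq:sdp}
\begin{aligned}
&\textstyle\sum_a\vv_{i,a}=\vv_0,\qquad \langle\vv_{i,a},\vv_{i,b}\rangle=0&&\text{for all }i\text{ and }a\ne b,\\
&P_{ij}(a,b):=\langle\vv_{i,a},\vv_{j,b}\rangle\ge0&&\text{for all edges }(i,j)\text{ and all }a,b.
\end{aligned}
\end{equation}
Then $\mu_i(a)=\|\vv_{i,a}\|^2$ is a distribution, and on an edge $P_{ij}$ is a coupling of $\mu_i$ and $\mu_j$. Let $\uu_{i,a}=\vv_{i,a}-\mu_i(a)\vv_0$ and $C_{ik}(a,b)=\langle\uu_{i,a},\uu_{k,b}\rangle$, so that $C_{ik}=P_{ik}-\mu_i\mu_k^\top$. The loads, value and correlation of $v$ are
\[
p=\E_{i\sim\nu}\,\mu_i,\qquad \sdp(v)=\E_{(i,j)\sim w}\langle P_{ij},\phi_p\rangle,\qquad \corr(v)=\big(\E_{i,k\sim\omega}\|C_{ik}\|_F^2\big)^{1/2}.
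\]
A labeling gives a solution with the same value and with correlation $0$.

\paragraph{Templates.} A template records the local data of a solution. Formally, a \emph{template} $\Theta$ consists of
\begin{itemize}
\item a shape with $q$ leaves;
\item finitely many vertex types $s$, with masses $m_s$ summing to $1$ and marginals $\mu_s\in\Delta_q$;
\item finitely many edge types $e=(s,t)$, with weights $w_e$ summing to $1$ and couplings $P_e$ of $\mu_s$ and $\mu_t$.
\end{itemize}
Set $p=\sum_s m_s\mu_s$ and $\sdp(\Theta)=\sum_e w_e\langle P_e,\phi_p\rangle$. Set $\Sigma_s=\mathrm{diag}(\mu_s)-\mu_s\mu_s^\top$ and $C_e=P_e-\mu_s\mu_t^\top$.

A \emph{point} of type $s$ in dimension $D$ is a $D\times q$ matrix $X$ with independent $N(0,\Sigma_s)$ rows. An \emph{edge} of type $e$ is a pair of points $(X,Y)$, independent across rows, whose corresponding rows are jointly Gaussian with cross-covariance $C_e$. A \emph{Gaussian labeling} chooses $D$, an arbitrary shape with some number $q'$ of leaves, and measurable maps $F_s:\R^{D\times q}\to\Delta_{q'}$. Each point draws its label from $F_s(X)$ independently.

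The value of the labeling is the expectation of $\psi$, for its own shape, on the labels of a random edge (of type drawn from $w$) and an independent random point (of type drawn from $m$). Let $\gauss(\Theta)$ be the supremum of these values. Our constant is
\begin{equation}\label{eq:alpha}
\alpha=\inf_{\Theta:\ \sdp(\Theta)>0}\ \frac{\gauss(\Theta)}{\sdp(\Theta)}.
\end{equation}
Uniform labels on a deep complete tree give $\gauss(\Theta)\ge\frac13$. Templates with point-mass marginals can have $\sdp(\Theta)$ arbitrarily close to $1$, so $\alpha\le1$.

Let $\Theta^\eps$ be the template in which each label is independently replaced by a uniform one with probability $\eps$. Let $\Pi$ be the projection onto $\one^\perp\subset\R^q$.

\begin{lemma}\label{lem:basic}
Every template $\Theta$ satisfies the following.
\begin{enumerate}
\item[(a)] $\sdp(\Theta^\eps)\ge\sdp(\Theta)-3\eps$. Points and edges of $\Theta^\eps$ are obtained from those of $\Theta$ by multiplying by $1-\eps$ and adding, independently to each row of each point, Gaussian noise with covariance $\succeq\frac\eps q\Pi$. In particular $\gauss(\Theta^\eps)\le\gauss(\Theta)$.
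\item[(b)] Some template $\Theta'$ with $Q$ labels has $\sdp(\Theta')\ge\sdp(\Theta)-3\eps$ and $\gauss(\Theta')\le\gauss(\Theta)$.
\item[(c)] Some Gaussian labeling with $Q$ labels has value at least $\gauss(\Theta)-4\eps$.
\end{enumerate}
\end{lemma}

\section{Tight Instances for the Relaxation}

\begin{theorem}\label{thm:gap}
For every template $\Theta$ with $q\ge2$ labels and every $\tau>0$, there are arbitrarily large ordinary instances $G$ with a solution $v$ on the same shape such that
\[
\sdp(v)\ge\sdp(\Theta)-5\eps,\qquad \OPT(G)\le\gauss(\Theta)+2\eps,\qquad \corr(v)\le\tau,
\]
and $\mu_i(a)\ge\eps/q$ for all $i,a$.
\end{theorem}

\begin{proof}
Replace $\Theta$ by $\Theta^\eps$. Then move the masses by at most $\eps$ in total variation so that they are positive rationals. In total $\sdp$ falls by at most $4\eps$ and $\gauss$ rises by at most $\eps$. Now every entry of $P_e$ is at least $\eps^2/q^2$, and every $\Sigma_s$ is invertible on $\one^\perp$.

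\emph{The vectors.} For a point $X$ of type $s$ in dimension $D\ge q$, let
\[
U(X)=X(X^\top X)^{-1/2}\Sigma_s^{1/2},\qquad \vv_{X,a}=\mu_s(a)\vv_0+U(X)e_a,
\]
where the inverse is taken on $\one^\perp$ and $\vv_0\perp\R^D$. Since $U^\top U=\Sigma_s$ and $U\one=0$, the first line of \eqref{eq:sdp} holds exactly. By the law of large numbers, as $D\to\infty$ the matrix $U(X)^\top U(Y)$ tends in probability to $C_e$ on an edge of type $e$. It tends to $0$ on independent points.

\emph{The graph.} Fix a large $D$, and let $n\to\infty$ with all $m_sn$ integers. Cut the points of type $s$ into $m_sn$ cells of equal probability, so that $U$ varies by $o(1)$ on all but an $o(1)$ fraction of the cells. This is possible because $U$ is bounded and the measure has no atoms. The cells are the vertices of $G$, and each takes the vectors of one of its points. The weight of a pair of cells is the probability that a random edge joins them.

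The two ends of an edge have a joint density, so the loops have weight $o(1)$. On all but an arbitrarily small weight of edges, $P_{ij}$ is arbitrarily close to the relevant $P_e$, and hence nonnegative. Delete the loops and the exceptional edges, and renormalize.

The loads of $v$ equal those of the template. So $\sdp(v)$ is arbitrarily close to the value of the template, and $\corr(v)$ is arbitrarily small. A labeling of $G$ is a Gaussian labeling, and the two values differ only through the deleted edges. This bounds $\OPT(G)$.
\end{proof}

Take $\Theta$ nearly optimal in \eqref{eq:alpha}. Then $\OPT(G)\le(\alpha+O(\eps))\,\sdp(v)$, so no rounding can guarantee more than $\alpha$ times the SDP value, however small the correlation.

\section{Attaining the Optimal Ratio}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a randomized algorithm that, on a graph with $n$ vertices and $m$ edges, runs in time $(n+m)\log^{O(1)}(n+m)$ and with probability at least $\frac23$ returns a tree of value at least $(\alpha-\eps)\OPT$.
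\end{theorem}

\subsection{The ``Refine First, Search Next'' Algorithm}
A 2-CSP with $q$ labels is a distribution over pairs of variables, each with a payoff matrix $\xi$ with entries in $[-1,1]$. Its basic SDP maximizes $\E\langle P_{ij},\xi\rangle$ subject to \eqref{eq:sdp}, with the constrained pairs as edges. We use the variable folding theorem.

\begin{fact}[\citealp{rs,ste}]\label{fact:fold}
Fix $q$ and $\gamma>0$. Given a 2-CSP, one can compute in randomized near-linear time a partition of the variables into at most $\exp(\mathrm{poly}(q/\gamma))$ classes with the following property. With probability at least $1-\gamma$, some solution of the basic SDP that is constant on each class is within $\gamma$ of the SDP optimum.
\end{fact}
The failure probability can be made small by intersecting the partitions from several runs. \citet{ste} is needed only for the running time. With an ordinary SDP solver, the time in Theorem~\ref{thm:main} is polynomial with an exponent independent of $\eps$.

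\paragraph{Parameters.} We work with $Q$ labels. Let $\eta=\eps^4/(4Q)$ and $\delta=\eta/9$. There will be $J=\delta^{-4}$ rounds. Before round $r\in\{0,\dots,J-1\}$ we hold a partition $\Pc_r$ with at most $N_r$ classes, and we put $\lambda_r=\delta^2/(4N_r)$. The numbers $N_0\le N_1\le\dots\le N_J$ depend only on $\eps$. We may assume $n\ge2/\eps$.

\paragraph{The first partition.} Split $V$ at random into $2/\eps$ parts that are as equal as possible. By Markov's inequality the contracted instance is fine with probability at least $\frac12$; repeat until it is. Refine the parts so that the ratio $\nu(i)/\omega(i)\in[0,2]$ varies by at most $\eps$ on each class. This is $\Pc_0$.

\paragraph{One round.} A \emph{guess} $z^r$ assigns to every class of $\Pc_r$ a point of a fixed finite $\sqrt{\eps\lambda_r}$-net of $\Delta_Q$, in the Euclidean norm. Write $z^r_i$ for the guess on the class of $i$, and let $p^r=\E_{i\sim\nu}z_i^r$. For a solution $v$, let $Y_i$ be the concatenation over $a$ of the vectors $\vv_{i,a}-z^r_i(a)\vv_0$. Note that $\|Y_i\|^2\le2$. Define
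\[
\pen_r(v)=\sum_{A\in\Pc_r}\Big\|\sum_{i\in A}\omega(i)Y_i\Big\|^2=\E_{i,k\sim\omega}\big[\one\{i,k\text{ in the same class}\}\,\langle Y_i,Y_k\rangle\big].
\]
The penalty is small when the label frequencies in each class agree with the guess and have little variance.

Let $\widehat{\pen}_r$ be the same average over a list $\Lc$ of $O_\eps(n)$ pairs sampled from $\omega\otimes\omega$. Let $B$ be the difference between the empirical distribution of $\Lc$ and $\omega\otimes\omega$. Hoeffding's inequality and a union bound over $4^n$ sign patterns give $\|B\|_{\infty\to1}\le\eps\lambda_J/4$ with probability at least $0.9$. Grothendieck's inequality, applied to the vectors $Y_i\otimes e_{\text{class of }i}$, then gives
\begin{equation}\label{eq:sample}
|\widehat{\pen}_r(v)-\pen_r(v)|\le\eps\lambda_J\qquad\text{for all partitions, guesses and solutions.}
\end{equation}
For $i,k$ in a class with guess $z$ we have $\langle Y_i,Y_k\rangle=\sum_{a,b}P_{ik}(a,b)\langle e_a-z,e_b-z\rangle$. Therefore
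\[
\Phi_r(v)=g_r(v)-\widehat{\pen}_r(v)/\lambda_r,\qquad\text{where } g_r(v)=\E_{(i,j)\sim w}\langle P_{ij},\phi_{p^r}\rangle,
\]
is, up to scaling, the basic SDP objective of a 2-CSP on the pairs $E\cup\Lc$.

\begin{algorithm}[h]
\caption{Refine First, Search Next}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\Pc_0$ and sample $\Lc$. Branch over all shapes with $Q$ leaves.
\For{$r=0,\dots,J-1$}
\State Branch over all guesses $z^r$ on $\Pc_r$.
\State Apply Fact~\ref{fact:fold} to $\Phi_r$, with additive error $\eps$ and failure probability $\frac1{10J}$.
\State Let $\Pc_{r+1}$ be the common refinement of $\Pc_r$ and the partition returned.
\EndFor
\State In every branch, find an optimal labeling of $G/\Pc_J$ by exhaustive search.
\State Return the best of these labelings, completed arbitrarily to a tree on $V$.
\end{algorithmic}
\end{algorithm}

The bound in Fact~\ref{fact:fold} determines $N_{r+1}$ from $N_r$. The number of branches and the size of each search depend only on $\eps$, so the running time is as claimed.

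\subsection{Analysis (Proof of Theorem~\ref{thm:main})}
The first lemma says that a decorrelated solution guarantees a good labeling. The second says that some branch has such a solution.

\begin{lemma}\label{lem:round}
If a fine instance $G$ has a solution $v$ with $Q$ labels and $\corr(v)\le\eta$, then $\OPT(G)\ge\alpha\cdot\sdp(v)-11\eps$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the template whose types are the vertices and edges of $G$, with the data of $v$. By \eqref{eq:alpha} and Lemma~\ref{lem:basic}(a,c), the template $\Theta^\eps$ has a Gaussian labeling $F$ with $Q$ labels and value at least $\alpha\cdot\sdp(v)-7\eps$. Let $D$ be its dimension.

Draw standard Gaussian vectors $\mathbf g_1,\dots,\mathbf g_D$. Give vertex $i$ the matrix $X_i$ with entries $(1-\eps)\langle\mathbf g_d,\uu_{i,a}\rangle$, plus the independent noise of Lemma~\ref{lem:basic}(a). Draw $\ell_i$ from $F_i(X_i)$. For every edge with $i\ne j$, the pair $(X_i,X_j)$ is distributed exactly as an edge of $\Theta^\eps$. The only remaining issue is that the third point is not independent of it.

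The events $i=j$ and $k\in\{i,j\}$ have total probability at most $3\eps$. Outside them, the noise gives each row of $(X_i,X_j)$, and each row of $X_k$, covariance at least $\frac\eps Q I$ on its support. Their cross-covariance has norm at most $\|C_{ik}\|_F+\|C_{jk}\|_F$.

By Gebelein's inequality \citep[Chapter 10]{jan}, the correlation between functions of two jointly Gaussian vectors is at most their largest canonical correlation. This bound does not depend on $D$. Write $\psi(\ell_i,\ell_j,\ell_k)=\sum_c\psi(\ell_i,\ell_j,c)\one\{\ell_k=c\}$. Each factor has variance at most $\frac14$. So making the third point independent changes the expectation by at most
\[
\frac Q4\cdot\frac Q\eps\big(\|C_{ik}\|_F+\|C_{jk}\|_F\big).
\]
Both $\nu$ and the law of a random endpoint are at most $2\omega$. By Cauchy--Schwarz the bracket therefore has mean at most $4\eta$. The mean error is at most $Q^2\eta/\eps=\eps$, and the total loss is $7\eps+3\eps+\eps$.
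\end{proof}

\begin{lemma}\label{lem:decor}
Let $v^*$ be a solution with $Q$ labels that is also nonnegative on the pairs of $\Lc$, and suppose $\corr(v^*)\le\eps\lambda_J/\sqrt Q$. Assume \eqref{eq:sample}. Then there is a branch with the following property. If its $J$ calls to Fact~\ref{fact:fold} succeed, then $G/\Pc_J$ has a solution $\bar v$ with $\corr(\bar v)\le\eta$ and $\sdp(\bar v)\ge\sdp(v^*)-13\eps$.
\end{lemma}

\begin{proof}
Let $\mu^*$ and $p^*$ be the marginals and loads of $v^*$. Let $b^r=\E_\omega[\mu^*\mid\Pc_r]$ be the class averages of the marginals. Follow the branch that uses the shape of $v^*$ and in which $z^r$ is within $\sqrt{\eps\lambda_r}\le\delta$ of $b^r$ on every class.

\medskip\noindent\textbf{Step 1: every round has a good solution.} Separating the component along $\vv_0$ from the rest,
\[
\pen_r(v^*)\le\eps\lambda_r+\E_{i,k\sim\omega}|\mathrm{tr}\,C^*_{ik}|\le\eps\lambda_r+\sqrt Q\,\corr(v^*)\le2\eps\lambda_r.
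\]
Fact~\ref{fact:fold} gives a solution $v^r$, constant on the classes of $\Pc_{r+1}$, with $\Phi_r(v^r)\ge\Phi_r(v^*)-\eps$. By \eqref{eq:sample},
\[
g_r(v^r)-\pen_r(v^r)/\lambda_r\ge g_r(v^*)-5\eps.
\]
Since $0\le g_r\le1$, we get $g_r(v^r)\ge g_r(v^*)-5\eps$ and $\pen_r(v^r)\le2\lambda_r$. By Cauchy--Schwarz, both $v^r$ and $v^*$ satisfy
\begin{equation}\label{eq:small}
\sum_{A\in\Pc_r}\Big\|\sum_{i\in A}\omega(i)Y_i\Big\|\le\sqrt{2N_r\lambda_r}\le\delta.
\end{equation}
The components of $Y_i$ along $\vv_0$ form the vector $\mu_i-z^r_i$. The ratio $\nu/\omega$ is at most $2$ and varies by at most $\eps$ on a class. So \eqref{eq:small} gives $\|\E_\nu\mu_i-p^r\|_1\le2\eps+2\sqrt Q\,\delta\le4\eps$. Thus the loads of $v^r$, and also $p^*$, are within total variation $2\eps$ of $p^r$.

\medskip\noindent\textbf{Step 2: a window in which little is learned.} The sequence $b^r$ is a martingale with $\E_\omega\|b^r\|^2\le1$. Split the rounds into $\delta^{-2}$ windows of $\delta^{-2}$ consecutive rounds. Some window $I$, with first round $r_0$, has $\E_\omega\|b^r-b^{r_0}\|^2\le\delta^2$ for all $r\in I$. Hence
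\begin{equation}\label{eq:window}
\E_\omega\|z^r-b^{r_0}\|^2\le4\delta^2\qquad(r\in I).
\end{equation}
Let $\bar v=\delta\bigoplus_{r\in I}v^r$, the solution whose Gram matrix is the average over the window. It is constant on the classes of $\Pc_J$, so it is a solution for $G/\Pc_J$. Its loads are within total variation $4\eps$ of $p^*$, and so within $6\eps$ of each $p^r$. Therefore
\[
\sdp(\bar v)\ge\E_{r\in I}\,g_r(v^r)-6\eps\ge\E_{r\in I}\,g_r(v^*)-11\eps\ge\sdp(v^*)-13\eps.
\]

\medskip\noindent\textbf{Step 3: the average is decorrelated.} For a family of vectors $x=(x_{i,a})$, let $S(x)=\E_{i\sim\omega}\sum_a x_{i,a}x_{i,a}^\top$. Expanding the square shows that $\corr(\bar v)=\|S(\bar\uu)\|_F$. Put
\[
x_{i,a}=\bar\vv_{i,a}-b^{r_0}_i(a)\bar\vv_0,\qquad y^r_{i,a}=\vv^r_{i,a}-z_i^r(a)\vv^r_0,\qquad y_{i,a}=\delta\bigoplus_{r\in I}y^r_{i,a}.
\]
The vector $\bar\uu_{i,a}$ is the projection of $x_{i,a}$ orthogonally to $\bar\vv_0$, so $\corr(\bar v)\le\|S(x)\|_F$. Both $\sum_a\|x_{i,a}\|^2$ and $\sum_a\|y_{i,a}\|^2$ are at most $2$. By \eqref{eq:window}, $\E_\omega\sum_a\|x_{i,a}-y_{i,a}\|^2\le4\delta^2$. Hence $\|S(x)-S(y)\|_F\le4\sqrt2\,\delta$.

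The matrix $S(y)$ has one block for each pair of rounds in $I$. A diagonal block has Frobenius norm at most $2\delta^2$. Now let $r'<r$. The key point is that $y^{r'}$ is constant on each class $A$ of $\Pc_r$. So by \eqref{eq:small} the block $(r',r)$ has norm at most
\[
\delta^2\sum_{A\in\Pc_r}\sum_a\|y^{r'}_{A,a}\|\cdot\Big\|\sum_{i\in A}\omega(i)y^r_{i,a}\Big\|\le\sqrt2\,\delta^3.
\]
Summing the squares gives $\|S(y)\|_F^2\le4\delta^2+2\delta^2$. Thus $\corr(\bar v)\le(\sqrt6+4\sqrt2)\delta\le\eta$.
\end{proof}

To finish the proof, apply Lemma~\ref{lem:coarse} to an optimal tree. This gives a labeling with $Q$ labels and value at least $\OPT-3\eps$. Use it as $v^*$; it has correlation $0$ and is nonnegative on all pairs. The instance $G/\Pc_J$ is fine because $\Pc_J$ refines $\Pc_0$. By Lemmas~\ref{lem:decor} and~\ref{lem:round}, with probability at least $0.8$ the output has value at least
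\[
\alpha(\OPT-16\eps)-11\eps\ge\alpha\,\OPT-27\eps.
\]
A random tree shows that $\OPT\ge\frac19$ when $n\ge3$. Rescaling $\eps$ proves Theorem~\ref{thm:main}.\qed

\subsection{The constants are computable}

\begin{proposition}\label{prop:comp}
There is an algorithm that, given $\eps$, computes $\alpha$ to within $O(\eps)$.
\end{proposition}

\begin{proof}
Let $\beta$ be the infimum of $\OPT(G)/\sdp(v)$ over fine instances with at most $N_J$ vertices and solutions with $Q$ labels, $\corr(v)\le\eta$ and $\sdp(v)\ge\frac14$. These conditions are semialgebraic in boundedly many variables. So $\beta$ can be approximated by quantifier elimination over the reals. Lemma~\ref{lem:round} gives $\beta\ge\alpha-44\eps$.

Conversely, take $\Theta$ with $\gauss(\Theta)\le(\alpha+\eps)\sdp(\Theta)$. Then $\sdp(\Theta)\ge\frac1{3(1+\eps)}$. Apply Lemma~\ref{lem:basic}(b) and then Theorem~\ref{thm:gap} with a tiny $\tau$, obtaining $G$ and $v^*$. All marginals of $v^*$ are at least $\eps/Q$. So the pairs on which $P^*_{ik}$ has a negative entry have arbitrarily small $\omega\otimes\omega$-measure.

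Let $\Lc$ consist of all other pairs, weighted by $\omega\otimes\omega$; then \eqref{eq:sample} holds. Lemma~\ref{lem:decor} gives a fine contraction of $G$ with at most $N_J$ vertices. It has a solution of correlation at most $\eta$ and value at least $\sdp(\Theta)-21\eps\ge\frac14$, and its optimum is at most $\gauss(\Theta)+2\eps$. Hence $\beta\le\alpha+O(\eps)$.
\end{proof}

\section{Beating the Known Ratios}\label{sec:explicit}

\begin{theorem}\label{thm:explicit}
$\asim\ge\frac35$ and $\adis\ge\frac34$.
\end{theorem}

Fix a template. We give a distribution over Gaussian labelings that meets the bound on each edge type. The best labeling in its support then meets the bound in total. We use the matrix
\[
M(a,b)=1-p(H_{ab})=\sum_{A\ni a,b}p(\text{sibling of }A),
\]
where $A$ ranges over the non-root nodes of $H$. The second expression shows that $M$ is positive semidefinite (PSD).

For a PSD matrix $K$, take $q$ fresh rows $X_1,\dots,X_q$ of a point and set $Z^K=\sum_l\langle X_l,K^{1/2}e_l\rangle$. On type $s$ this Gaussian has variance $\sum_a\mu_s(a)K(a,a)-\mu_s^\top K\mu_s$. Across an edge its covariance is $\langle P_e,K\rangle-\mu_s^\top K\mu_t$. We can raise its variance by adding independent noise at each point. There are two basic labelings.
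\begin{itemize}
\item \emph{Sampling} ignores the Gaussians, keeps the shape $H$, and draws the label from $\mu_s$. An edge gets $\mu_s^\top\phi_p\mu_t$.
\item \emph{Halving} splits all clusters repeatedly by the signs of independent copies of a centered Gaussian. If its correlation on an edge is $\rho$, the edge survives a split with probability $\frac12+\frac1\pi\arcsin\rho$. The third point leaves independently with probability $\frac12$. As the depth grows, the probability that the third point leaves while the edge is intact tends to
\[
f(\rho)=\sum_{d\ge1}\Big(\frac14+\frac{\arcsin\rho}{2\pi}\Big)^d=\frac13+\frac{\frac43\arcsin\rho}{\frac{3\pi}2-\arcsin\rho}.
\]
The edge gets $f(\rho)$ for similarity and $1-f(\rho)$ for dissimilarity.
\end{itemize}
Appendix~\ref{app:ineq} shows that for $u\in[0,1]$,
\begin{equation}\label{eq:f}
\tfrac13+0.28u\le f(u)\le\tfrac13+\tfrac23u,\qquad \tfrac13-\tfrac13u\le f(-u)\le\tfrac13-0.266u.
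\end{equation}

\subsection{Similarity-HC}
Here $\phi_p=M$. For an edge type let $y=\langle P_e,M\rangle$ and $x=\mu_s^\top M\mu_t$. Sampling gets $x$. Halving with $Z^M$, padded to variance $1$, gets $f=f(y-x)$. We precede halving by one split derived from a random bisection of the leaf order, an idea used by \citet{aav}.

\paragraph{The first split.} Lay the leaves of $H$ around a circle of length $1$ as arcs of lengths $p_a$, ordering the two children of every node at random. Let $K(a,b)=1-4\,\E\,\mathrm{dist}(\theta,\theta')$, where $\theta$ and $\theta'$ are independent uniform points of the arcs $a$ and $b$. This is the correlation of the signs given to $\theta$ and $\theta'$ by a random half-circle. So $K$ is PSD with diagonal at most $1$.

For $a\ne b$, the expected positions of $\theta$ and $\theta'$ inside the arc of their common ancestor are the centers of its two children. So $\E\,\mathrm{dist}\le p(H_{ab})/2$, which also holds for $a=b$. Thus $K\ge2M-1$ entrywise.

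Draw one standard Gaussian vector $\mathbf g$ for the whole labeling. Split by the sign of $\langle\mathbf g,K^{1/2}\mu_s\rangle+Z^K$, padded to total variance $1$. Across an edge the correlation is $\langle P_e,K\rangle\ge2y-1$. So the edge survives with some probability $\sigma'$ satisfying
\[
\sigma'\ge\sigma(y):=\tfrac1\pi\arccos(1-2y).
\]

An endpoint of type $s$ and a third point of type $s'$ have correlation $\mu_s^\top K\mu_{s'}$. For $s'$ drawn from $m$, this is a conditional expectation of a variable $\xi$ uniform on $[-1,1]$, because the third point is then uniform on the circle. The convex function $h(t)=t+(\frac\pi2-1)\max(t,0)^3$ dominates $\arcsin t$. By Jensen's inequality, the two points are separated with probability at least $\frac12-\frac1\pi\E h(\xi)\ge\frac12-0.023$.

The probability that the edge survives and the third point leaves is half of the following quantity: the sum of the two probabilities that an endpoint is separated from the third point, minus the probability that the edge is cut. So it is at least $\sigma'/2-0.023$. This split followed by halving therefore gets at least
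\[
\max\big\{\sigma f,\ \tfrac\sigma2(1+f)-0.023(1-f)\big\},\qquad\sigma=\sigma(y).
\]

\paragraph{Combining.} Use this labeling with probability $0.9$ and sampling with probability $0.1$. If $y\le0.1$, then $\sigma\ge\frac2\pi\sqrt y\ge2y$ and $f\ge(1-x)/3$. The value is at least $0.6y(1-x)+0.1x\ge0.6y$.

If $y\ge0.1$, use the second term of the maximum, and replace $f$ by its lower bound from \eqref{eq:f}. The resulting bound is concave and piecewise linear in $x$, so it suffices to check $x\in\{0,y,1\}$. We use $\sigma\ge0.878y$ \citep{gw} and $\sigma\ge0.115+0.735y$ (Appendix~\ref{app:ineq}). The value minus $0.6y$ is at least
\[
\begin{array}{ll}
0.9\,(0.0613-0.1542y+0.1029y^2)&\text{at }x=0,\\[2pt]
\max\{0.0552-0.059y,\ 0.0268y-0.0138\}&\text{at }x=y,\\[2pt]
0.0793-0.198y+0.1317y^2&\text{at }x=1.
\end{array}
\]
Both quadratics have negative discriminant. In the middle line, the first term is positive for $y\le0.9$ and the second for $y\ge0.9$. Hence $\asim\ge\frac35$.

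\subsection{Dissimilarity-HC}
Here $\phi_p=1-M'$, where $M'=M+\mathrm{diag}(p)$ is PSD with unit diagonal. Let $c=\langle P_e,M'\rangle$, $x=\mu_s^\top M'\mu_t$ and $\beta_s=\mu_s^\top M'\mu_s$. The SDP gives the edge $1-c$, and $x^2\le\beta_s\beta_t$.

Pad $Z^{M'}$ to variance $V_s=\max(1-\beta_s,0.6)$. Its correlation on the edge is $(c-x)/d$, where $d=\sqrt{V_sV_t}\ge0.6$. Use halving with probability $0.7$ and sampling with probability $0.3$. We must show that
\[
\Delta:=0.7\Big(1-f\Big(\frac{c-x}d\Big)\Big)+0.3(1-x)-0.75(1-c)\ge0.
\]

\paragraph{Case 1:} $u=c-x\ge0$. If $u\le0.6$, then \eqref{eq:f} gives $\Delta\ge\frac1{60}-\frac u{36}+0.45x\ge0$. If $u>0.6$, then $\Delta\ge0.75u-0.45(1-x)\ge0$.

\paragraph{Case 2:} $c<x$. By \eqref{eq:f} and $d\ge0.6$, we have $\Delta\ge\frac1{60}+0.186\frac xd-0.3x$.
\begin{itemize}
\item If $\beta_s,\beta_t>0.4$, then $d=0.6$ and $\Delta>0$.
\item If $\beta_s,\beta_t\le0.4$, then $d\le1-\sqrt{\beta_s\beta_t}\le1-x$. So $(1-x)\Delta\ge\frac1{60}-0.131x+0.3x^2>0$.
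\item If $\beta_s\le0.4<\beta_t$, then $\beta_s\ge x^2$ and $d^2\le0.6(1-x^2)$. So $\Delta\ge\frac1{60}-0.06x+0.12x^3\ge\frac1{60}-\frac{0.04}{\sqrt6}>0$.
\end{itemize}
Hence $\adis\ge\frac34$, which completes the proof of Theorem~\ref{thm:explicit}.\qed

\section{Hardness for Dissimilarity-HC}\label{sec:hard}
A \emph{mixed labeling} of a template is a finite distribution over Gaussian labelings with a common shape. To compute its value, the two ends of an edge use one draw from the distribution and the third point uses an independent draw. Let $\mixed(\Theta)$ be the supremum of these values, and let $\abar=\inf_\Theta\mixed(\Theta)/\sdp(\Theta)$. If all three points used the same draw we would recover $\gauss(\Theta)$. Clearly $\adis\le\abar\le1$.

\begin{theorem}\label{thm:hard}
Assuming the Unique Games Conjecture, it is NP-hard to approximate dissimilarity-HC within $\abar+\eps$, for every $\eps>0$.
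\end{theorem}

A proof of the conjecture has been announced by \citet{oai}. The reduction follows \citet{kkmo} and \citet{rag}, and is given in Appendix~\ref{app:hard}. In particular, if mixing does not help on the extremal templates, so that $\adis=\abar$, then under the conjecture Algorithm~\ref{alg:main} is optimal among polynomial-time algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\section{Conclusion - Discussion}
The best ratio obtainable by rounding decorrelated solutions is the Gaussian constant \eqref{eq:alpha}, and one near-linear time algorithm attains it for both objectives. Any better Gaussian labeling now improves the guarantee of that algorithm without changing it.

Three questions remain. The first is the numerical value of the constants; the labelings in Section~\ref{sec:explicit} were chosen for their short analysis. The second is whether $\adis=\abar$, which is a question about Gaussian space alone. The third is hardness for similarity-HC. There, shared randomness can put the two ends of every edge in one tiny cluster, so the reduction of Section~\ref{sec:hard} gives nothing. We do not know whether higher levels of the sum-of-squares hierarchy can beat $\asim$.

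\appendix
\section{Deferred Proofs of Section~\ref{sec:basics}}\label{app:basics}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Call a node heavy if its load exceeds $\eps$. There are fewer than $1/\eps$ minimal heavy nodes, and fewer than $1/\eps$ nodes with two heavy children. The other heavy nodes form fewer than $2/\eps$ chains, with one light subtree hanging from each chain node.

Along each chain, collect consecutive light subtrees into groups of load at most $2\eps$, all but the last having load at least $\eps$. There are fewer than $3/\eps$ groups. Give each group $1/\eps$ bags, and put each of its light subtrees in a uniformly random one. In $H'$ these bags are leaves hanging consecutively where the group used to be. Every minimal heavy node also becomes a bag. This makes at most $Q$ leaves; add empty leaves if necessary.

If $a=b$ is a heavy leaf, its payoff is unchanged. Suppose $a$ and $b$ lie in one light subtree of a chain, or below one minimal heavy node that is not a leaf. Then their common cluster has load at most $2\eps$ in both trees, and the payoff changes by at most $2\eps$. In all other cases they fall in different bags with probability at least $1-\eps$. When they do, their old and new common clusters differ only inside one group, so the payoff again changes by at most $2\eps$.
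\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The noise changes a label of an edge with probability at most $2\eps$, and moves the loads by at most $\eps$. The rows and columns of $C_e$ sum to zero, so the new cross-covariance is $(1-\eps)^2C_e$. By the law of total covariance, the new $\Sigma_s$ is $(1-\eps)^2\Sigma_s$ plus the mean covariance of the noisy label given the original one. Each of these conditional laws contains the uniform law with weight $\eps$, so its covariance is $\succeq\frac\eps q\Pi$. A Gaussian labeling of $\Theta$ can add this noise itself, and can thus simulate any labeling of $\Theta^\eps$.

(b) Apply Lemma~\ref{lem:coarse} to the shape of $\Theta$, and fix the best outcome. Points of the new template are linear images of points of $\Theta$, obtained by adding up columns.

(c) Apply Lemma~\ref{lem:coarse} to the shape and loads of a Gaussian labeling that is within $\eps$ of the supremum.
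\end{proof}

\section{Deferred Proofs of Section~\ref{sec:explicit}}\label{app:ineq}

\begin{proof}[Proof of \eqref{eq:f}]
Let $a=\arcsin u$. We have $f(u)-\frac13\ge\frac{8a}{9\pi}\ge0.28u$. The upper bound on $f(u)$ holds because $f$ is convex on $[0,1]$ and $f(1)=1$.

Next, $\frac13-f(-u)=\frac{4a/3}{3\pi/2+a}$. This is at most $u/3$ exactly when $a(4-u)\le\frac{3\pi}2u$. Since $a\le u+(\frac\pi2-1)u^3$, it suffices that $(1+(\frac\pi2-1)u^2)(4-u)\le\frac{3\pi}2$. The left side is convex on $[0,1]$, with end values $4$ and $\frac{3\pi}2$.

Finally, $u=\sin a\le a/(1+a^2/6)$. So the last inequality follows from $\frac43(1+\frac{a^2}6)\ge0.266(\frac{3\pi}2+a)$. This holds because $\frac29a^2-0.266a+0.0798$ has negative discriminant.
\end{proof}

\begin{proof}[Proof that $\sigma(y)\ge0.115+0.735y$ for $0.1\le y\le1$]
On $[\frac12,1]$ the function $\sigma$ is convex. Its tangent at $\frac34$ is $\frac23+\frac4{\pi\sqrt3}(y-\frac34)$, which lies above the given line. On $[0.1,\frac12]$ it is concave, and the values $\sigma(0.1)\ge0.2$ and $\sigma(\frac12)=\frac12$ lie above the line.
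\end{proof}

\section{Deferred Proofs of Section~\ref{sec:hard}}\label{app:hard}
We use the invariance principle in the following standard form.

\begin{fact}[\citealp{mos,im}]\label{fact:inv}
Fix $\eps$ and a template whose marginals and couplings have positive entries. There are $k$ and $\tau>0$ such that the following holds for every $L$. Suppose that each coordinate function of each $F_s:[q]^L\to\Delta_Q$ has all its degree-$k$ influences at most $\tau$ under $\mu_s^{\otimes L}$. Then there is a Gaussian labeling $(\tilde F_s)$ in dimension $L$ such that every vector $\E F_s$, and every matrix $\E_{(x,y)\sim P_e^{\otimes L}}F_s(x)F_t(y)^\top$, is within $\eps$ in $\ell_1$ of its Gaussian counterpart.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a template with $\mixed(\Theta)\le(\abar+\eps)\sdp(\Theta)$. Since $\mixed(\Theta)\ge\frac23$, we have $\sdp(\Theta)\ge\frac12$. Replace it by $\Theta^\eps$. By the simulation in Lemma~\ref{lem:basic}(a), this does not increase $\mixed$.

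Take a biregular Unique Games instance with sides $U$ and $U'$, alphabet $[L]$ and bijections $\pi_{uv}$. A labeling $\Lambda$ satisfies $(u,v)$ if $\pi_{uv}(\Lambda(v))=\Lambda(u)$. By the conjecture, for every $\gamma>0$ and a suitable $L$, it is NP-hard to distinguish value at least $1-\gamma$ from value at most $\gamma$.

\emph{The instance.} The vertices are the triples $(v,s,x)$ with $v\in U'$ and $x\in[q]^L$, and such a triple has mass $m_s\mu_s^{\otimes L}(x)/|U'|$. To draw an edge, pick $u\in U$, two independent neighbors $v$ and $v'$, a type $e=(s,t)$, and $(x,y)\sim P_e^{\otimes L}$. Join $(v,s,x\circ\pi_{uv})$ to $(v',t,y\circ\pi_{uv'})$.

To make the instance ordinary, replace each vertex by a large constant number of copies, approximately proportional to its mass. Spread the edges evenly over the copies, round the weights to rationals, and delete the loops. This changes all the values below by $O(\eps)$.

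\emph{Completeness.} Give $(v,s,x)$ the label $x_{\Lambda(v)}$. The loads are those of the template. With probability at least $1-2\gamma$, both constraints used by an edge are satisfied, and then its labels have law $P_e$. So $\OPT\ge\sdp(\Theta)-2\gamma-O(\eps)$.

\emph{Soundness.} By Lemma~\ref{lem:coarse}, some labeling with $Q$ labels is within $3\eps$ of $\OPT$. Let $F_{v,s}(x)\in\Delta_Q$ be the distribution of its labels over the copies of $(v,s,x)$. Put $F_{u,s}(x)=\E_{v\sim u}F_{v,s}(x\circ\pi_{uv})$. The loads of the labeling, and the law of the labels on an edge, are the averages over $u$ of those given by the functions $(F_{u,s})_s$.

Call $u$ bad if these functions violate the hypothesis of Fact~\ref{fact:inv}, and label a bad $u$ by an influential coordinate. By convexity, for at least a $\tau/2$ fraction of its neighbors $v$, the corresponding coordinate has degree-$k$ influence at least $\tau/2$ on one of the functions of $v$. Each $v$ has at most $2kQ/\tau$ such coordinates per type; label it by a random one. If an $\eps$ fraction of $U$ were bad, this would satisfy a fraction of the constraints bounded below independently of $L$. That is impossible for small $\gamma$.

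So Fact~\ref{fact:inv} gives a Gaussian labeling for all but an $\eps$ fraction of the vertices $u$; use an arbitrary one for the rest. Drawing $u$ uniformly defines a mixed labeling whose loads and edge statistics are within $O(\eps)$ of those of our labeling. Hence $\OPT\le\mixed(\Theta)+O(\eps)$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
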